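\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\rd}{{\mathbb{R}^3}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathbf{I}_3}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\vs}{v_*}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\vip}{\vskip.13cm}

\begin{document}

\title[Loss of chaos for the Landau particle system]{Mean-field limits and loss of chaos for Kac's Landau particle system with hard potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

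\begin{abstract}
We determine the mean-field limits of Kac's particle system for the homogeneous Landau equation with hard potentials, assuming only that the energy per particle is bounded. If the initial empirical measure tends to $f_0$, the limits solve the Landau equation, but they start from $f_0$ convolved with a Gaussian measure, whose covariance is explicit in terms of the energy lost at infinity. This covariance is random exactly when some single particle carries a macroscopic energy, even if the initial velocities are deterministic. Thus chaos does not propagate in general, and we give a necessary and sufficient condition for it to do so when $f_0$ has a moment of some order $p>2$. We also describe the weak limits of solutions to the equation itself, and we show that the particle system in equilibrium satisfies no pathwise large deviation principle with a good rate function.
\end{abstract}

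\maketitle

\section{Introduction and main results}

\subsection{The Landau equation and its particle system}
Throughout the paper, $\gamma\in(0,1]$ is fixed; this is the case of \emph{hard potentials}. For $x\in\rd$, let $\Pi_{x^\perp}$ be the orthogonal projection on $x^\perp$ and
$$
a(x)=|x|^{2+\gamma}\Pi_{x^\perp},\qquad b(x)=\mathrm{div}\,a(x)=-2|x|^\gamma x,\qquad \sigma(x)=|x|^{1+\gamma/2}\Pi_{x^\perp}.
$$
The velocity distribution of a homogeneous gas dominated by grazing collisions obeys the Landau equation
\begin{equation}\label{LE}
\partial_t f_t(v)=\frac12\,\mathrm{div}_v\int_\rd a(v-\vs)\big[f_t(\vs)\nabla f_t(v)-f_t(v)\nabla f_t(\vs)\big]\dd\vs ,
\end{equation}
see Desvillettes and Villani \cite{dv}. The associated particle system, in the sense of Kac \cite{kac}, is
\begin{equation}\label{ps}
\dd V^{i}_t=\frac1N\sum_{j=1}^N b(V^i_t-V^j_t)\dd t+\frac1{\sqrt N}\sum_{j=1}^N\sigma(V^i_t-V^j_t)\dd B^{ij}_t,\qquad i=1,\dots,N.
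\end{equation}
Here $(B^{ij})_{i<j}$ are independent $3$-dimensional Brownian motions, independent of the initial velocities, $B^{ji}=-B^{ij}$ and $B^{ii}=0$. This system has a pathwise unique solution, which conserves momentum and energy and preserves exchangeability, see Fournier and Guillin \cite[Proposition 3]{fg}. We put $\mu^N_t=N^{-1}\sum_{i=1}^N\delta_{V^i_t}$.

\vip
A sequence of exchangeable laws on $(\rd)^N$ is \emph{$g$-chaotic} if, for each $k$, its $k$-particle marginal tends weakly to $g^{\otimes k}$. Equivalently, the empirical measure tends weakly to $g$ in probability, see Sznitman \cite[Proposition 2.2]{sz2}. For his model, Kac proved that \emph{every} chaotic sequence of laws on the energy spheres remains chaotic at all times. We study whether this theorem holds for \eqref{ps}, and what the limits are when nothing but the energy is controlled. We will see that it fails, and we will say exactly when.

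\subsection{Notation}
We write $\cP$ for the space of probability measures on $\rd$ with the weak topology, $\langle f,\varphi\rangle=\int\varphi\,\dd f$, $\hat f(\xi)=\int e^{i\xi\cdot v}f(\dd v)$ and $m_p(f)=\int|v|^pf(\dd v)$. The set $\cP_p=\{f:m_p(f)<\infty\}$ carries the Wasserstein distance $\cW_p$. We fix functions $\varphi_j\in C_c^\infty(\rd)$, $j\ge1$, which span a dense subspace of $C_0(\rd)$ and whose derivatives of order $0$ to $2$ are bounded by $1$. Then
$$d(f,g)=\sum_{j\ge1}2^{-j}|\langle f-g,\varphi_j\rangle|$$
metrises $\cP$. Our limits will jump at time $0$, so we work in $\cC=C((0,\infty),\cP_3)$, with the topology of uniform convergence on compact subsets of $(0,\infty)$.

\vip
Let $\cS$ be the space of symmetric $3\times3$ matrices, with $\|D\|^2=\Tr D^2$, and let $\cS^+$ be the cone of nonnegative ones. We set $P(f)=\int v\otimes v\,f(\dd v)$. For $\Sigma\in\cS^+$, $G_\Sigma$ is the centred Gaussian measure with covariance $\Sigma$. The traceless part of $D\in\cS$ is $D^\circ=D-\frac13(\Tr D)\Id$. We will use the linear bijection of $\cS$
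\begin{equation}\label{Lam}
\Lambda(D)=\frac{2(\Tr D)\Id-D}{5}=\frac{\Tr D}3\,\Id-\frac{D^\circ}5 .
\end{equation}
It preserves the trace, and $\Lambda(D)\ge\frac15(\Tr D)\Id$ for $D\in\cS^+$.

\subsection{Weak solutions}
For $\varphi\in C^2(\rd)$, we put
$$
\cL\varphi(v,\vs)=\tfrac12\Tr\big[a(v-\vs)\nabla^2\varphi(v)\big]+b(v-\vs)\cdot\nabla\varphi(v).
$$

\begin{defi}
A family $(f_t)_{t\ge0}\subset\cP_2$ is a weak solution to \eqref{LE} if, for all $t\geq0$, we have $m_2(f_t)\le m_2(f_0)$, $\int_0^tm_{2+\gamma}(f_s)\dd s<\infty$ and
\begin{equation}\label{wf}
\langle f_t,\varphi\rangle=\langle f_0,\varphi\rangle+\int_0^t\langle f_s\otimes f_s,\cL\varphi\rangle\dd s\qquad\text{for all }\varphi\in C^2_b(\rd).
\end{equation}
\end{defi}

The following is all that we need from the Cauchy theory.

\begin{thm}[Desvillettes \& Villani \cite{dv}; Fournier \& Heydecker, Theorems 2, 3 and 8 in \cite{fh}]\label{known}
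Let $f_0\in\cP_2$.

(a) There is a weak solution starting from $f_0$. Any such solution satisfies $m_2(f_t)=m_2(f_0)$ for all $t\ge 0$, and $\sup_{t\ge t_0}m_q(f_t)<\infty$ for all $q,t_0>0$.

(b) If $f_0\in\cP_p$ for some $p>2$, this solution is unique.
\end{thm}

If $f_0\in\cP_p$ with $p>2$ and $\Sigma\in\cS^+$, then $f_0*G_\Sigma\in\cP_p$. We denote by $\Phi(f_0,\Sigma)=(\Phi_t(f_0,\Sigma))_{t>0}\in\cC$ the weak solution starting from $f_0*G_\Sigma$.

\subsection{Weak limits of solutions}
We begin with the equation itself.

\begin{defi}
A sequence $(f_0^n)\subset\cP_2$ converges to $f_0\in\cP_2$ \emph{with defect $D$} if $f^n_0\to f_0$ weakly and $P(f^n_0)\to P(f_0)+D$.
\end{defi}

Fatou's lemma shows that $D\in\cS^+$. Any sequence with bounded energy has a subsequence which converges in this sense. Every pair $(f_0,D)\in\cP_2\times\cS^+$ occurs: take $f^n_0=(1-\frac1n)f_0+\frac1nG_{nD}$.

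\begin{thm}\label{pde}
Let $f^n$ be weak solutions to \eqref{LE} such that $f^n_0$ converges to $f_0$ with defect $D$. Then $(f^n)$ is relatively compact in $\cC$, and each of its limit points is the restriction to $(0,\infty)$ of a weak solution starting from $f_0*G_{\Lambda(D)}$. In particular, $f^n\to\Phi(f_0,\Lambda(D))$ if $f_0\in\cP_p$ for some $p>2$.
\end{thm}

So the energy which has escaped to infinity comes back at once, and it acts as a heat flow. The covariance $\Lambda(D)$ depends neither on $\gamma$, nor on $f_0$, nor on the speeds at which this energy was stored.

\subsection{Limits of the particle system}
For particles, one also has to record the velocities of order $\sqrt N$. Given a configuration $(v^N_1,\dots,v^N_N)$, we label it so that $|v_1^N|\ge|v_2^N|\ge\dots$, and we set $y^N_k=v^N_k/\sqrt N$ for $k\le N$ and $y^N_k=0$ for $k>N$. The index $N$ may run through any infinite set of integers.

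\begin{defi}
A sequence of configurations has \emph{profile} $(f_0,D,y)$, where $y=(y_k)_{k\ge1}\in(\rd)^{\mathbb N}$, if its empirical measures converge to $f_0$ with defect $D$ and if $y^N_k\to y_k$ for each $k$.
\end{defi}

Again, any sequence with bounded energy per particle has a subsequence with a profile. Applying Fatou's lemma after removing finitely many particles, we see that
\begin{equation}\label{dust}
D-\sum_{k\ge1}y_k\otimes y_k\in\cS^+ .
\end{equation}
For $z\in\rd\setminus\{0\}$, let $(\omega_u)_{u\geq0}$ be a Brownian motion on the unit sphere, with generator $\frac12\Delta_{\mathbb S^2}$, starting from $z/|z|$. We introduce the random matrix
\begin{equation}\label{Gam}
\Gamma(z)=|z|^2\int_0^\infty e^{-2u}\,\Pi_{\omega_u^\perp}\dd u,
\end{equation}
and we set $\Gamma(0)=0$. With independent matrices $\Gamma_k$ distributed as $\Gamma(y_k)$, we finally put
\begin{equation}\label{Sig}
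\Sigma(D,y)=\Lambda\Big(D-\sum_{k\ge1}y_k\otimes y_k\Big)+\sum_{k\ge1}\Gamma_k .
\end{equation}
Here is our main result.

\begin{thm}\label{main}
Start \eqref{ps} from deterministic configurations with profile $(f_0,D,y)$.

(a) The sequence $(\mu^N)$ is tight in $\cC$. Each limit in law is a.s.\ the restriction to $(0,\infty)$ of a weak solution to \eqref{LE} starting from $f_0*G_\Sigma$, where the random matrix $\Sigma$ has the law of $\Sigma(D,y)$.

(b) If $f_0\in\cP_p$ for some $p>2$, then $\mu^N$ converges in law to $\Phi(f_0,\Sigma(D,y))$.

(c) We have $\Tr\Sigma(D,y)=\Tr D$ a.s., and
\begin{equation}\label{var}
\E[\Sigma(D,y)]=\Lambda(D),\qquad \E\big[\|\Sigma(D,y)-\Lambda(D)\|^2\big]=\frac1{25}\sum_{k\ge1}|y_k|^4 .
\end{equation}
\end{thm}

\subsection{Propagation of chaos and large deviations}
Let us recall a qualitative form of the result to which ours should be compared.

\begin{thm}[Fournier \& Guillin, Theorem 4 in \cite{fg}]\label{fgthm}
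Assume that $\int e^{|v|^\alpha}f_0(\dd v)<\infty$ for some $\alpha\in(\gamma,2)$. Consider exchangeable initial velocities such that $\sup_N\E[m_q(\mu^N_0)]<\infty$ for every $q\geq 2$ and $\E[\cW_2^2(\mu^N_0,f_0)]\to0$. Then $\E[\cW_2^2(\mu^N_t,f_t)]\to0$ locally uniformly in $t\geq 0$, where $(f_t)_{t\ge0}$ is the solution starting from $f_0$.
\end{thm}

Theorem \ref{main} allows us to replace these assumptions by a necessary and sufficient one.

\begin{thm}\label{chaos}
Let $f_0\in\cP_p$ for some $p>2$. Assume that the initial velocities are exchangeable and $f_0$-chaotic, and that the random variables $m_2(\mu^N_0)$ are tight. The following are equivalent.

(i) For each $t>0$, there is $g_t\in\cP$ such that the law of $(V^i_t)_{i\le N}$ is $g_t$-chaotic.

(ii) The same holds for all $t$ in some sequence of positive times decreasing to $0$.

(iii) In probability, $N^{-1/2}\max_i|V^i_0|\to0$ and $P(\mu^N_0)\to P(f_0)+D$ for some deterministic matrix $D$.

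In this case, $g_t=\Phi_t(f_0,\Lambda(D))$. Moreover, (i) holds with $(g_t)_{t>0}$ the solution starting from $f_0$ if and only if $m_2(\mu^N_0)\to m_2(f_0)$ in probability.
\end{thm}

For example, take $N-1$ deterministic velocities whose empirical measure tends to $f_0$ in $\cW_2$, add the velocity $\sqrt N e$ with $|e|=1$, and label the particles uniformly at random. This law is $f_0$-chaotic and lives on an energy sphere, but it is not chaotic at any sufficiently small time $t>0$. If instead the same energy is shared equally between $k_N$ particles moving in the direction $e$, with $1\ll k_N\ll N$, then chaos propagates. The limit is now the solution starting from $f_0*G_{(2\Id-e\otimes e)/5}$.

\vip
In equilibrium, it costs only $e^{-O(N)}$ to give a macroscopic energy to one particle. This has the following consequence.

\begin{cor}\label{ld}
Start \eqref{ps} from the uniform measure on the sphere $\{\sum_i|v_i|^2=3N\}$. There is $c>0$ such that, for all sufficiently small $t>0$,
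\begin{equation}\label{jump}
\liminf_{N\to\infty}\frac1N\log\PR\big(d(\mu^N_t,\mu^N_0)>c\big)\ge-\frac32\log3 .
\end{equation}
Hence, for any $T>0$, the laws of $(\mu^N_t)_{t\in[0,T]}$ satisfy no large deviation upper bound at speed $N$ with a good rate function, either in $C([0,T],\cP)$ or in the Skorokhod space $D([0,T],\cP)$.
\end{cor}

\subsection{Discussion}
The master equation of \eqref{ps} goes back, in the Coulomb case, to Balescu and Prigogine; see Kiessling and Lancellotti \cite{kl} and Miot, Pulvirenti and Saffirio \cite{mps}. Propagation of chaos was obtained by Carrapatoso \cite{ca} for Maxwell molecules, and by Tabary \cite{ta} and Feng and Wang \cite{fw} for very soft and Coulomb potentials. For hard potentials, besides Theorem \ref{fgthm}, which comes with a rate, Guo \cite{guo} treats independent and compactly supported initial velocities through the BBGKY hierarchy. See also \cite{td} for recent quantitative results. In all these works, the limit is the solution starting from $f_0$. We know of no earlier description of the limits in the presence of a defect, and of no earlier example of loss of chaos for \eqref{ps}.

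\vip
The closest results concern the Boltzmann equation, for which propagation of chaos with hard spheres is due to Sznitman \cite{sz1}, see also Mischler and Mouhot \cite{mm}. By sending energy to infinity, Wennberg \cite{we} and Lu and Wennberg \cite{lw} built solutions with increasing energy. Heydecker \cite{he} and Basile, Benedetto, Bertini and Caglioti \cite{bbbc} showed that Kac's process reaches such solutions with probability $e^{-O(N)}$. Corollary \ref{ld} uses their idea of concentrating the energy on few particles. Chaotic laws of this kind also appear in the work of Einav \cite{ei} on entropic chaos.

The Landau equation behaves differently. The solutions of \cite{we,lw} do start from $f_0$, only their energy jumps, and the process studied in \cite{he} is exponentially tight. Here a fast particle acts on all the others simultaneously, so that the distribution itself jumps. Discontinuous large deviation paths were found by Heydecker \cite{kmp} in another model, the KMP process.

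\vip
Let us state what we do not prove. We give no rate of convergence. If $f_0$ has no moment beyond the second, we identify the initial value of every limit, but we do not show that the limit is unique. When (iii) fails, we prove that chaos is lost at all small times, not at all times. Finally, we say nothing about $\gamma\le0$. In particular, Corollary \ref{ld} does not contradict the large deviation principle proposed by Feliachi and Bouchet \cite{fb} for Coulomb plasmas; it rules out its analogue, with a good rate function, for hard potentials.

\subsection{Strategy}
A particle of speed $r\gg1$ slows down in a time of order $r^{-\gamma}$. Meanwhile, it gives the slow particles a diffusion matrix which is large and nearly independent of their velocity. After a short time $t$, the distribution is therefore close to $f_0*G_{\Theta_t}$, where
\begin{equation}\label{Th}
\Theta_t=\int_0^tA(\mu_s)\dd s,\qquad A(f)=\int_\rd a(v)f(\dd v).
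\end{equation}
To compute $\Theta_t$, we do not follow the cascade through the intermediate speeds. We observe instead that $P(\mu_t)-6\Theta_t^\circ$ is a martingale, up to an error $O(t)$. Since no defect survives at positive times, this gives a linear equation for the limit $\Sigma$ of $\Theta_t$, with the martingale as a source term. A Povzner inequality then shows that the martingale only feels the particles of speed $\sqrt N$, and only during a time of order $N^{-\gamma/2}$.

\subsection{Plan of the paper}
Section \ref{pre} sets up a framework which covers both \eqref{LE} and \eqref{ps}, and Section \ref{mom} contains the moment estimates. In Section \ref{layer}, we analyse the initial layer and prove Theorem \ref{pde}. Theorem \ref{main} is proved in Section \ref{part}, using Proposition \ref{mart} on the limit of the martingale. We deduce Theorem \ref{chaos} and Corollary \ref{ld} in Section \ref{cons}. The proof of Proposition \ref{mart} is given in Section \ref{last}.

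\section{Preliminaries}\label{pre}

\subsection{The coefficients}
The maps $b$ and $\sigma$ are Lipschitz continuous on bounded sets. The map $a$ is even, its derivative is bounded by $C|x|^{1+\gamma}$, and $\Tr a(x)=\|\sigma(x)\|^2=2|x|^{2+\gamma}$. Consequently,
\begin{gather}
\|a(v-\vs)-a(\vs)\|\le C|v|(|v|+|\vs|)^{1+\gamma},\label{a1}\\
\|a(v-\vs)-a(v)-a(\vs)\|\le C\big(|v||\vs|^{1+\gamma}+|\vs||v|^{1+\gamma}\big).\label{a2}
\end{gather}
To get \eqref{a2}, assume by symmetry that $|v|\le|\vs|$ and use \eqref{a1}. Since $a(x)^\circ=-|x|^\gamma(x\otimes x)^\circ$, we also have
\begin{equation}\label{a3}
a(x)+b(x)\otimes x=3a(x)^\circ,\qquad a(x)+2b(x)\otimes x=5a(x)^\circ-\tfrac13(\Tr a(x))\Id .
\end{equation}

Let $x=v-\vs$. Then $a(x)v\cdot v=|x|^\gamma|v\times\vs|^2$ and $\Tr a(x)+2b(x)\cdot v=2|x|^\gamma(|\vs|^2-|v|^2)$. For $\varphi(v)=h(|v|^2)$, this gives the usual Povzner identity, as in \cite{dv,fg,fh}:
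\begin{equation}\label{pov}
\cL\varphi(v,\vs)=2|x|^\gamma\Big[h'(|v|^2)(|\vs|^2-|v|^2)+h''(|v|^2)|v\times\vs|^2\Big].
\end{equation}
We will combine it with the bounds $\big||v|^\gamma-|\vs|^\gamma\big|\le|x|^\gamma\le|v|^\gamma+|\vs|^\gamma$.

\subsection{A common framework}
We fix $\cE>0$. A \emph{system of size $N<\infty$} is the empirical measure $(\mu_t)_{t\ge0}$ of \eqref{ps}, started from a deterministic configuration with $m_2(\mu_0)\le\cE$. A \emph{system of size $N=\infty$} is a weak solution $(\mu_t)_{t\ge0}$ to \eqref{LE} with $m_2(\mu_0)\le\cE$. In both cases, $m_2(\mu_t)=m_2(\mu_0)$, so that the moments of order $\gamma$, $1$ and $1+\gamma$ are bounded. From now on, $C$ denotes a constant depending only on $\gamma$ and $\cE$, and any further dependence is shown by a subscript.

\vip
By It\^o's formula or by \eqref{wf},
\begin{equation}\label{ito}
\langle\mu_t,\varphi\rangle=\langle\mu_0,\varphi\rangle+\int_0^t\langle\mu_s\otimes\mu_s,\cL\varphi\rangle\dd s+M^\varphi_t,
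\end{equation}
where $M^\varphi$ is a continuous martingale, equal to $0$ if $N=\infty$, with quadratic variation
\begin{equation}\label{qv}
[M^\varphi]_t=\frac1{2N}\int_0^t\iint\big|\sigma(v-\vs)(\nabla\varphi(v)-\nabla\varphi(\vs))\big|^2\mu_s(\dd v)\mu_s(\dd\vs)\dd s .
\end{equation}

If $N<\infty$, the velocities are bounded and \eqref{ito} holds for all $\varphi\in C^2(\rd)$. If $N=\infty$, it holds whenever $\nabla^2\varphi$ is bounded. Indeed, fix a smooth function $\chi$ with $\ind_{\{|v|\le1\}}\le\chi\le\ind_{\{|v|\le2\}}$. The functions $\varphi_R=\varphi\chi(\cdot/R)$ satisfy $|\cL\varphi_R|\le C_\varphi(1+|v|+|\vs|)^{2+\gamma}$ uniformly in $R\ge1$, and we conclude by dominated convergence. This argument uses only \eqref{wf}, the finiteness of $m_2$ and the local integrability of $m_{2+\gamma}$. Between two positive times, polynomials are also admissible, by Theorem \ref{known}-(a).

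\section{Moment estimates}\label{mom}

The first bound below holds up to time $0$, although nothing is assumed beyond the energy. The others express the classical creation of moments, see \cite{dv}, uniformly in $N$.

\begin{lem}\label{moments}
For any system, all $0<s\le t$ and all $\lambda>0$,
\begin{gather}
\E\Big[\int_0^tm_{2+\gamma}(\mu_r)\dd r\Big]\le C(1+t),\label{m1}\\
\E\Big[m_4(\mu_s)+\int_s^tm_{4+\gamma}(\mu_r)\dd r\Big]\le C(1+s^{-2/\gamma}+t),\label{m2}\\
\PR\Big(\sup_{r\in[s,t]}m_4(\mu_r)>\lambda\Big)\le \frac C\lambda(1+s^{-2/\gamma}+t).\label{m3}
\end{gather}
\end{lem}

\begin{proof}
{\bf Step 1.} Let $\varphi(v)=(1+|v|^2)^{1/2}$. By \eqref{pov} and since $|v\times\vs|\le\varphi(v)|\vs|$,
\begin{align*}
\cL\varphi(v,\vs)&=|v-\vs|^\gamma\Big[\frac{|\vs|^2-|v|^2}{\varphi(v)}-\frac{|v\times\vs|^2}{2\varphi(v)^3}\Big]\ge|v-\vs|^\gamma\Big[\frac{|\vs|^2}{2\varphi(v)}-|v|\Big]\\
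&\ge\frac{|\vs|^{2+\gamma}}{2\varphi(v)}-\frac{|\vs|^2}2-|v|^{1+\gamma}-|v||\vs|^\gamma .
\end{align*}
By Jensen's inequality, $\langle\mu_r,1/\varphi\rangle\ge(1+\cE)^{-1/2}$. Therefore
$$\langle\mu_r\otimes\mu_r,\cL\varphi\rangle\ge\tfrac12(1+\cE)^{-1/2}m_{2+\gamma}(\mu_r)-C.$$
As $0\le\langle\mu_t,\varphi\rangle\le(1+\cE)^{1/2}$, taking expectations in \eqref{ito} proves \eqref{m1}.

\vip
{\bf Step 2.} For $\varphi(v)=|v|^4$, \eqref{pov} yields
\begin{equation}\label{four}
\cL\varphi(v,\vs)\le|v-\vs|^\gamma\big(8|v|^2|\vs|^2-4|v|^4\big).
\end{equation}
Evaluating all the moments at $\mu_r$ and using Young's inequality, we deduce that
\begin{equation}\label{drift}
\langle\mu_r\otimes\mu_r,\cL\varphi\rangle\le-4m_{4+\gamma}+4m_4m_\gamma+16m_2m_{2+\gamma}\le-2m_{4+\gamma}+C .
\end{equation}
H\"older's inequality gives $m_{4+\gamma}\ge\cE^{-\gamma/2}m_4^{1+\gamma/2}$. By Jensen's inequality, $u(r)=\E[m_4(\mu_r)]$ thus satisfies $u'\le-2\cE^{-\gamma/2}u^{1+\gamma/2}+C$ on $(0,\infty)$, which implies that $u(s)\le C(1+s^{-2/\gamma})$. Integrating \eqref{drift} over $[s,t]$, we get \eqref{m2}.

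Finally, with the constant of \eqref{drift}, the process $m_4(\mu_r)+C(t-r)$, $r\in[s,t]$, is a nonnegative supermartingale. The maximal inequality gives \eqref{m3}.
\end{proof}

\section{The initial layer}\label{layer}

Recall that $\Theta_t\in\cS^+$ was defined in \eqref{Th}. We denote by $M_t\in\cS$ the martingale in \eqref{ito} associated with $\varphi(v)=v\otimes v$. The two estimates of the next lemma are the heart of the paper.

\begin{lem}\label{key}
Consider a system of size $N\le\infty$, and let $t\in(0,1]$.

(a) For all $\xi\in\rd$,
$$
\E\Big[\big|\hat\mu_t(\xi)-e^{-\Theta_t\xi\cdot\xi/2}\hat\mu_0(\xi)\big|\Big]\le C_\xi\big(t^{1/4}+N^{-1/2}\big).
$$

(b) We have $\Tr M_t=0$ and $\|P(\mu_t)-P(\mu_0)-6\Theta_t^\circ-M_t\|\le Ct$ a.s. Moreover,
\begin{equation}\label{late}
\E\big[\|M_1-M_t\|^2\big]\le \frac CN\,t^{-2/\gamma}.
\end{equation}
\end{lem}

\begin{proof}
(a) Let $R\ge1$ and $\varphi(v)=e^{i\xi\cdot v}\chi(v/R)$. Then
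$$
|\nabla\varphi(v)|+\|\nabla^2\varphi(v)\|\le C_\xi\ind_{\{|v|\le2R\}},\qquad\|\nabla^2\varphi(v)+\varphi(v)\,\xi\otimes\xi\|\le C_\xi/R .
$$
Together with \eqref{a1}, this shows that
$$
\Big|\cL\varphi(v,\vs)+\tfrac12\big(a(\vs)\xi\cdot\xi\big)\varphi(v)\Big|\le C_\xi\Big[R^{-1}|\vs|^{2+\gamma}+R(R+|\vs|)^{1+\gamma}\Big].
$$
Put $u_s=\langle\mu_s,\varphi\rangle$ and $\theta_s=\Theta_s\xi\cdot\xi/2$. By \eqref{ito}, $u_s=u_0-\int_0^su_r\dd\theta_r+Z_s$, where
$$
|Z_s|\le C_\xi\int_0^s\big(R^{-1}m_{2+\gamma}(\mu_r)+R^3\big)\dd r+|M^\varphi_s| .
$$
By \eqref{qv}, the quadratic variation of $M^\varphi$ is at most $C_\xi N^{-1}\int_0^sm_{2+\gamma}(\mu_r)\dd r$. Hence \eqref{m1} and Doob's inequality give
$$\E\Big[\sup_{s\le t}|Z_s|\Big]\le C_\xi\big(R^{-1}+R^3t+N^{-1/2}\big).$$
Solving the linear equation for $u$, and using that $\theta$ is nondecreasing, we find
$$
|u_t-e^{-\theta_t}u_0|=\Big|Z_t-\int_0^te^{\theta_s-\theta_t}Z_s\dd\theta_s\Big|\le2\sup_{s\le t}|Z_s| .
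$$
Since $|u_s-\hat\mu_s(\xi)|\le\cE/R^2$ for all $s$, the choice $R=t^{-1/4}$ proves (a).

\vip
(b) For $\varphi(v)=v\otimes v$ and $x=v-\vs$, we have $\cL\varphi(v,\vs)=a(x)+b(x)\otimes v+v\otimes b(x)$. By \eqref{a3},
$$\tfrac12\big(\cL\varphi(v,\vs)+\cL\varphi(\vs,v)\big)=a(x)+b(x)\otimes x=3a(x)^\circ .$$
So the drift of $P(\mu_s)$ is traceless, and $\Tr M_t=0$ because the energy is conserved. By \eqref{a2}, this drift differs from $6A(\mu_s)^\circ$ by at most $Cm_1(\mu_s)m_{1+\gamma}(\mu_s)\le C$. Finally, \eqref{qv} bounds the left side of \eqref{late} by $CN^{-1}\E[\int_t^1m_{4+\gamma}(\mu_s)\dd s]$, and we apply \eqref{m2}.
\end{proof}

We can now describe the limit points, in terms of the limit of the martingale.

\begin{prop}\label{lim}
Let $\mu^n$ be systems of sizes $N_n\le\infty$, with $N_n\to\infty$, such that $\mu^n_0$ converges to $f_0$ with defect $D$. Then $(\mu^n,M^n_1)$ is tight in $\cC\times\cS$. For any limit in law $(f,M_*)$, it a.s.\ holds that
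\begin{equation}\label{formula}
\Sigma=\Lambda(D)-\tfrac15M_*
\end{equation}
belongs to $\cS^+$, and that $f$ is the restriction to $(0,\infty)$ of a weak solution starting from $f_0*G_\Sigma$.
\end{prop}

\begin{proof}
{\bf Step 1.} We check that $(\mu^n,\Theta^n_1,M^n_1)$ is tight. For $\Theta_1^n$, this follows from \eqref{m1}. For $M^n_1$, it then follows from Lemma \ref{key}-(b).

Fix $0<s<t$. The set $\{m_4\le\lambda\}$ is compact in $\cP_3$, so that $d$ and $\cW_3$ are uniformly equivalent on it. By \eqref{m3}, $\mu^n$ remains in this set during $[s,t]$ with probability close to $1$, uniformly in $n$, if $\lambda$ is large. On this event, \eqref{ito} gives, for $r,r'\in[s,t]$,
$$
d(\mu^n_r,\mu^n_{r'})\le C(1+\lambda)|r-r'|+\e_n,\qquad\e_n=2\sum_{j\ge1}2^{-j}\sup_{[0,t]}|M^{n,\varphi_j}| .
$$
By \eqref{qv} and \eqref{m1}, $\E[\e_n]\le C_tN_n^{-1/2}\to0$. The usual criterion shows that $(\mu^n)$ is tight in $\cC$.

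\vip
{\bf Step 2.} Let $(f,\Theta_1,M_*)$ be a limit in law along some subsequence. We show here that $f$ extends to a weak solution on $[0,\infty)$.

Since $2+\gamma\le3$, the maps $g\mapsto A(g)$ and $g\mapsto\langle g\otimes g,\cL\varphi\rangle$, for $\varphi\in C^2_c(\rd)$, are continuous on $\cP_3$. The martingales $M^{n,\varphi}$ tend to $0$ in $L^2$. Hence, a.s., \eqref{wf} holds between any two positive times. We get this first for a countable dense family of compactly supported test functions, and then for all $\varphi\in C^2_b(\rd)$ by approximation. Also, $m_2(f_t)=m_2(f_0)+\Tr D$ for all $t>0$.

For $t\in(0,1]$, the matrix $\Theta^n_t=\Theta_1^n-\int_t^1A(\mu_s^n)\dd s$ converges, jointly with the other variables, to
$$\Theta_t=\Theta_1-\int_t^1A(f_s)\dd s .$$
Thus $\Theta_t\in\cS^+$, and $\Theta_t$ decreases to some $\Sigma\in\cS^+$ as $t\downarrow0$. Taking traces, we see that $2\int_0^1m_{2+\gamma}(f_s)\dd s\le\Tr\Theta_1<\infty$.

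It follows that $\langle f_t,\varphi\rangle$ has a limit as $t\downarrow0$ for each $\varphi\in C^2_b(\rd)$. As the energy is bounded, $f_t$ tends weakly to some $f_{0+}\in\cP_2$, and \eqref{wf} holds from time $0$ with the initial value $f_{0+}$. As explained in Section \ref{pre}, we may then take $\varphi(v)=v\otimes v$, whence
\begin{equation}\label{cont}
\lim_{t\downarrow0}P(f_t)=P(f_{0+}).
\end{equation}
In particular, $m_2(f_t)=m_2(f_{0+})$, and we have a weak solution starting from $f_{0+}$.

\vip
{\bf Step 3.} Letting $n\to\infty$ in Lemma \ref{key}-(a), we get
$$\E\Big[\big|\hat f_t(\xi)-e^{-\Theta_t\xi\cdot\xi/2}\hat f_0(\xi)\big|\Big]\le C_\xi t^{1/4}.$$
We let $t\downarrow0$, and find that $\hat f_{0+}(\xi)=e^{-\Sigma\xi\cdot\xi/2}\hat f_0(\xi)$ a.s., for each $\xi$. Both sides being continuous in $\xi$, we conclude that $f_{0+}=f_0*G_\Sigma$ a.s. In particular, $P(f_{0+})=P(f_0)+\Sigma$.

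\vip
{\bf Step 4.} For fixed $t\in(0,1]$, $M^n_1-M^n_t\to0$ in $L^2$ by \eqref{late}. Hence Lemma \ref{key}-(b) implies that, a.s., $\Tr M_*=0$ and
$$\|P(f_t)-P(f_0)-D-6\Theta_t^\circ-M_*\|\le Ct .$$
We let $t\downarrow0$ along a sequence, and use \eqref{cont} and Step 3. This gives
$$\Sigma=D+6\Sigma^\circ+M_* .$$
The trace of this identity reads $\Tr\Sigma=\Tr D$, and its traceless part reads $-5\Sigma^\circ=D^\circ+M_*$. By \eqref{Lam}, this is \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pde}]
We apply Proposition \ref{lim} with $N_n=\infty$. Everything is deterministic, so that tightness means relative compactness, and $M_*=0$. The last assertion follows from Theorem \ref{known}-(b).
\end{proof}

If $f_0\in\cP_p$ with $p>2$ and $\Sigma_n\to\Sigma$, then $f_0*G_{\Sigma_n}$ converges to $f_0*G_\Sigma$ with defect $0$. Theorem \ref{pde} therefore shows that $\Sigma\mapsto\Phi(f_0,\Sigma)$ is continuous from $\cS^+$ to $\cC$.

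\section{Limits of the particle system}\label{part}

Seen from a particle of speed $\sqrt N$, almost all the others are at rest. This leads us to the equation
\begin{equation}\label{Y}
\dd Y_s=b(Y_s)\dd s+\sigma(Y_s)\dd W_s,\qquad Y_0=z\in\rd,
\end{equation}
where $W$ is a $3$-dimensional Brownian motion, and to the matrix-valued martingale
\begin{equation}\label{Q}
Q_s=\int_0^s\big[(\sigma(Y_r)\dd W_r)\otimes Y_r+Y_r\otimes(\sigma(Y_r)\dd W_r)\big].
\end{equation}

\begin{lem}\label{one}
Equation \eqref{Y} has a pathwise unique solution, and $|Y_s|\le|z|$ for all $s$. The martingale $Q$ is traceless and bounded in $L^2$, with $\E[\|Q_\infty\|^2]=|z|^4$. The matrix $\Lambda(z\otimes z)-\frac15Q_\infty$ has the law of $\Gamma(z)$.
\end{lem}

\begin{proof}
The coefficients are locally Lipschitz continuous, and we may assume that $z\ne0$. Since $\sigma(x)x=0$, $Q$ is traceless and It\^o's formula gives $\dd|Y_s|^2=-2|Y_s|^{2+\gamma}\dd s$. So there is no explosion, and $|Y_s|=(|z|^{-\gamma}+\gamma s)^{-1/\gamma}$ is deterministic.

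If $w\perp x$, then $\|w\otimes x+x\otimes w\|^2=2|w|^2|x|^2$. Applying this to the columns of $\sigma(x)$, we find
$$\E[\|Q_\infty\|^2]=4\int_0^\infty|Y_s|^{4+\gamma}\dd s=|z|^4 ,$$
because $\dd|Y_s|^4=-4|Y_s|^{4+\gamma}\dd s$.

Set $H=\int_0^\infty a(Y_s)\dd s$. We apply It\^o's formula to $Y_s\otimes Y_s$, use \eqref{a3} and let $s\to\infty$:
$$0=z\otimes z+5H^\circ-\tfrac13(\Tr H)\Id+Q_\infty .$$
Separating the trace from the traceless part, we get $H=\Lambda(z\otimes z)-\frac15Q_\infty$.

Finally, we use the clock $u=\int_0^s|Y_r|^\gamma\dd r=\log(|z|/|Y_s|)$ and put $\omega_u=Y_s/|Y_s|$. Then $\dd\omega_u=-\omega_u\dd u+\Pi_{\omega_u^\perp}\dd\tilde W_u$ for some Brownian motion $\tilde W$, so that $\omega$ is a Brownian motion on the sphere. Since $a(Y_s)\dd s=|z|^2e^{-2u}\Pi_{\omega_u^\perp}\dd u$, the matrix $H$ is given by \eqref{Gam}.
\end{proof}

Given a profile $(f_0,D,y)$, let $Q^k$, $k\geq1$, be independent martingales, defined by \eqref{Y}--\eqref{Q} with $z=y_k$. By \eqref{dust}, $\sum_k|y_k|^4<\infty$, so that $\sum_kQ^k_\infty$ converges in $L^2$. We postpone the proof of the following result to Section \ref{last}.

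\begin{prop}\label{mart}
Under the assumptions of Theorem \ref{main}, $M^N_1$ converges in law to $\sum_{k\ge1}Q^k_\infty$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{one} and the linearity of $\Lambda$, the matrix $\Sigma(D,y)$ of \eqref{Sig} has the law of
$$\Lambda(D)-\frac15\sum_{k\ge1}Q^k_\infty .$$
The matrices $Q^k_\infty$ are independent, centred and traceless, with $\E[\|Q^k_\infty\|^2]=|y_k|^4$. This proves (c). Point (a) follows from Propositions \ref{lim} and \ref{mart}. If $f_0\in\cP_p$ with $p>2$, Theorem \ref{known}-(b) shows that any limit $f$ equals $\Phi(f_0,\Sigma)$ a.s. Its law is thus uniquely determined, which proves (b).
\end{proof}

\section{Chaos and large deviations}\label{cons}

We first extend Theorem \ref{main} to random initial velocities. Relabelling the particles does not change the law of $\mu^N$, so we may define $y^N=(y^N_k)_{k\ge1}$ as before, from the ordered initial configuration.

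\begin{lem}\label{random}
Let $f_0\in\cP_p$ with $p>2$. Assume that $\mu^N_0\to f_0$ weakly in probability and that $(m_2(\mu^N_0))$ is tight. Then $(P(\mu^N_0),y^N)$ is tight in $\cS\times(\rd)^{\mathbb N}$. If it converges in law to $(P(f_0)+D,y)$ along a subsequence, then $\mu^N$ converges in law to $\Phi(f_0,\Sigma)$ along this subsequence, where the conditional law of $\Sigma$ given $(D,y)$ is that of \eqref{Sig}.
\end{lem}

\begin{proof}
Tightness holds because $\|P(\mu_0^N)\|$ and each $|y^N_k|^2$ are bounded by $m_2(\mu^N_0)$. By Skorokhod's representation theorem, we may assume that $(\mu^N_0,P(\mu^N_0),y^N)$ converges a.s.\ along the subsequence. The initial configurations then a.s.\ have the profile $(f_0,D,y)$. We apply Theorem \ref{main}-(b) conditionally on them, and conclude by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chaos}]
Assume (iii). In Lemma \ref{random}, we have $y=0$ and $D$ is deterministic, so that $\mu^N\to\Phi(f_0,\Lambda(D))$ in probability. This gives (i), with the announced $g_t$. Of course, (i) implies (ii).

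\vip
Assume (ii), for some times $t_j\downarrow0$, and consider any subsequence as in Lemma \ref{random}. Then $\Phi_{t_j}(f_0,\Sigma)=g_{t_j}$ a.s., for each $j$. Since $P$ is continuous along weak solutions, we deduce that $\Sigma$ is a.s.\ equal to
$$\Sigma_*=\lim_{j\to\infty}P(g_{t_j})-P(f_0).$$
This matrix is deterministic and does not depend on the subsequence. Applying \eqref{var} conditionally on $(D,y)$, we find that $\Lambda(D)=\Sigma_*$ and $y=0$ a.s. So every limit in law of $(P(\mu^N_0),y^N)$ is the constant $(P(f_0)+\Lambda^{-1}(\Sigma_*),0)$. As $|y_1^N|=N^{-1/2}\max_i|V_0^i|$, this proves (iii).

\vip
If $m_2(\mu^N_0)\to m_2(f_0)$ in probability, then $\Tr D=0$ for every limit in Lemma \ref{random}. Hence $D=0$, and $y=0$ by \eqref{dust}, so that (iii) holds with $D=0$. Conversely, if (i) holds and $(g_t)$ is the solution starting from $f_0$, then $\Sigma_*=0$. Thus $D=0$ in (iii), and $m_2(\mu^N_0)\to m_2(f_0)$ in probability.
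\end{proof}

\begin{proof}[Proof of Corollary \ref{ld}]
{\bf Step 1.} The random variable $|V^1_0|^2/(3N)$ has the Beta law with parameters $3/2$ and $3(N-1)/2$. Consequently, the event $\Omega_N=\{2N\le|V^1_0|^2\le2N+1\}$ satisfies
$$\lim_{N\to\infty}\frac1N\log\PR(\Omega_N)=-\frac32\log3 .$$

{\bf Step 2.} We now work conditionally on $\Omega_N$. The direction $e=V_0^1/|V_0^1|$ is uniform on the sphere. Given $V^1_0$, the vector $(V^2_0,\dots,V^N_0)$ is uniform on a sphere whose squared radius lies in $[N-1,N]$. Writing it as a normalised Gaussian vector and using the law of large numbers, we see that, in probability,
$$\mu^N_0\to f_0:=G_{\Id/3},\qquad\frac1N\sum_{i=2}^NV^i_0\otimes V^i_0\to P(f_0).$$
In Lemma \ref{random}, we thus have $y_1=\sqrt2e$ and $D=y_1\otimes y_1$, and $y_k=0$ for $k\ge2$ by \eqref{dust}. Hence $\mu^N$ converges in law to $\Phi(f_0,\Sigma)$, with $\Sigma=\Gamma(\sqrt2e)$ and $\Tr\Sigma=2$.

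By compactness, there is $c>0$ such that $d(f_0*G_S,f_0)\ge2c$ for all $S\in\cS^+$ with trace $2$. Since $\Phi_t(f_0,\Sigma)\to f_0*G_\Sigma$ as $t\downarrow0$, we have $\PR(d(\Phi_t(f_0,\Sigma),f_0)>c)\ge1/2$ for all small $t>0$. For such $t$,
$$\liminf_{N\to\infty}\PR\big(d(\mu^N_t,\mu^N_0)>c\,\big|\,\Omega_N\big)\ge\frac12 .$$
With Step 1, this proves \eqref{jump}.

\vip
{\bf Step 3.} In either path space, let $F_t$ be the closure of the set of paths $g$ such that $\sup_{s\le t}d(g_s,g_0)>c$. As $t\downarrow0$, these closed sets decrease to the empty set, because paths are right-continuous at $0$. If $I$ has compact sublevel sets, it follows that $\inf_{F_t}I\to\infty$. An upper bound with the rate function $I$ would then contradict \eqref{jump}.
\end{proof}

\section{Convergence of the martingale}\label{last}

\begin{proof}[Proof of Proposition \ref{mart}]
The particles are labelled by decreasing initial speed, and $\cE$ is an upper bound of $m_2(\mu^N_0)$. We set
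$$Y^{i}_s=N^{-1/2}V^i_{sN^{-\gamma/2}},\qquad\tilde B^{ij}_s=N^{\gamma/4}B^{ij}_{sN^{-\gamma/2}} .$$
By homogeneity, $(Y^i)_{i\le N}$ solves \eqref{ps} with the Brownian motions $\tilde B^{ij}$. It starts from $(y^N_i)_{i\le N}$, and $\sum_i|Y^i_s|^2\le\cE$ for all $s$. In particular, all these processes live in a fixed ball. We introduce the martingales
$$
X^i_s=\frac1{\sqrt N}\sum_{j=1}^N\int_0^s\sigma(Y^i_r-Y^j_r)\dd\tilde B^{ij}_r,\qquad Q^{i,N}_s=\int_0^s\big[\dd X^i_r\otimes Y^i_r+Y^i_r\otimes\dd X^i_r\big].
$$
Since $P(\mu^N_{sN^{-\gamma/2}})=\sum_iY^i_s\otimes Y^i_s$, we have $M^N_{sN^{-\gamma/2}}=\sum_iQ^{i,N}_s$. We fix $s>0$ and $K\ge1$, and take $N\ge2K$ so large that $sN^{-\gamma/2}\le1$.

\vip
{\bf Step 1.} The later times contribute little: by \eqref{late} with $t=sN^{-\gamma/2}$,
\begin{equation}\label{s1}
\E\Big[\Big\|M^N_1-\sum_{i=1}^NQ^{i,N}_s\Big\|^2\Big]\le Cs^{-2/\gamma}.
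\end{equation}

{\bf Step 2.} We next show that the particles with $i>K$ contribute little:
\begin{equation}\label{s2}
\E\Big[\Big\|\sum_{i>K}Q^{i,N}_s\Big\|^2\Big]\le \frac{C_s}K .
\end{equation}
By It\^o's formula and \eqref{four}, the drift of $|Y^i|^4$ is at most $CN^{-1}\sum_j|Y^i|^2|Y^j|^2\le CN^{-1}|Y^i|^2$. Moreover, $|y^N_i|^2\le\cE/i$ thanks to our labelling. Thus, for $r\le s$,
$$
\E\Big[\sum_{i>K}|Y^i_r|^4\Big]\le\sum_{i>K}|y^N_i|^4+\frac{Cr}N\le\frac{C_s}K .
$$
Since $\tilde B^{ji}=-\tilde B^{ij}$, the sum $\sum_{i>K}Q^{i,N}_s$ is equal to
$$
\frac1{\sqrt N}\sum_{i<j}\int_0^s\big(\sigma(Y^i_r-Y^j_r)\dd\tilde B^{ij}_r\big)\otimes\big(\ind_{\{i>K\}}Y^i_r-\ind_{\{j>K\}}Y^j_r\big)
$$
plus its transpose. We use It\^o's isometry and the bound $\|\sigma(Y^i-Y^j)\|^2\le C(|Y^i|^2+|Y^j|^2)$. The left side of \eqref{s2} is then at most
$$
\frac CN\int_0^s\E\Big[\sum_{i>K}\sum_{j=1}^N\big(|Y^i_r|^2+|Y^j_r|^2\big)|Y^i_r|^2\Big]\dd r\le C\int_0^s\Big(\E\Big[\sum_{i>K}|Y^i_r|^4\Big]+\frac1N\Big)\dd r ,
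$$
and \eqref{s2} follows.

\vip
{\bf Step 3.} We now treat the $K$ fastest particles. The processes
$$W^k=(N-K)^{-1/2}\sum_{j>K}\tilde B^{kj},\qquad k=1,\dots,K,$$
are independent Brownian motions. Let $\bar Y^k$ and $\bar Q^k$ be defined by \eqref{Y} and \eqref{Q}, with $z=y_k$ and $W=W^k$. Then $(\bar Q^k)_{k\le K}$ has the law of $(Q^k)_{k\le K}$, whatever the value of $N$.

Set $\Delta^k=Y^k-\bar Y^k$. We use that $b$ and $\sigma$ are Lipschitz continuous on bounded sets and that $N^{-1}\sum_j|Y^j|^2\le\cE/N$. The drift of $\Delta^k$ satisfies
$$\Big|\frac1N\sum_{j=1}^Nb(Y^k-Y^j)-b(\bar Y^k)\Big|\le C\big(|\Delta^k|+N^{-1/2}\big).$$
Its martingale part is $X^k-\int_0^\cdot\sigma(\bar Y^k_r)\dd W^k_r$, whose quadratic variation grows at the rate
\begin{multline}\label{rate}
\frac1N\sum_{j\le K}\|\sigma(Y^k-Y^j)\|^2+\frac1N\sum_{j>K}\Big\|\sigma(Y^k-Y^j)-\Big(\frac N{N-K}\Big)^{1/2}\sigma(\bar Y^k)\Big\|^2\\
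\le C\Big(|\Delta^k|^2+\frac KN\Big).
\end{multline}
By Gr\"onwall's lemma, $\sup_{r\le s}\E[|\Delta^k_r|^2]\le C_s(|y^N_k-y_k|^2+K/N)$. Using It\^o's isometry and \eqref{rate} once more, we obtain
\begin{equation}\label{s3}
\E\big[\|Q^{k,N}_s-\bar Q^k_s\|^2\big]\le C\int_0^s\Big(\E[|\Delta^k_r|^2]+\frac KN\Big)\dd r\longrightarrow0\qquad\text{as }N\to\infty .
\end{equation}

{\bf Step 4.} Let $\psi:\cS\to\mathbb R$ be $1$-Lipschitz continuous. By \eqref{s1}, \eqref{s2} and \eqref{s3},
$$
\limsup_{N\to\infty}\Big|\E[\psi(M^N_1)]-\E\Big[\psi\Big(\sum_{k\le K}Q^k_s\Big)\Big]\Big|\le Cs^{-1/\gamma}+C_sK^{-1/2}.
$$
The martingales $Q^k$ are independent and centred, and $\sum_k\E[\|Q^k_\infty\|^2]<\infty$. Hence $\sum_{k\le K}Q^k_s$ tends to $\sum_{k\geq1}Q^k_\infty$ in $L^2$ when we let first $K\to\infty$ and then $s\to\infty$. Taking these two limits in the last inequality completes the proof.
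\end{proof}

\begin{thebibliography}{99}

\bibitem{bbbc}
{\sc Basile, G., Benedetto, D., Bertini, L. and Caglioti, E.}
\newblock Asymptotic probability of energy increasing solutions to the homogeneous Boltzmann equation.
\newblock arXiv:2202.07311.

\bibitem{ca}
{\sc Carrapatoso, K.}
\newblock Propagation of chaos for the spatially homogeneous Landau equation for Maxwellian molecules.
\newblock {\em Kinet. Relat. Models} 9 (2016), 1--49.

\bibitem{dv}
{\sc Desvillettes, L. and Villani, C.}
\newblock On the spatially homogeneous Landau equation for hard potentials. Part I: existence, uniqueness and smoothness.
\newblock {\em Comm. Partial Differential Equations} 25 (2000), 179--259.

\bibitem{ei}
{\sc Einav, A.}
\newblock A few ways to destroy entropic chaoticity on Kac's sphere.
\newblock arXiv:1208.6575.

\bibitem{fb}
{\sc Feliachi, O. and Bouchet, F.}
\newblock Dynamical large deviations for plasmas below the Debye length and the Landau equation.
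\newblock arXiv:2101.04455.

\bibitem{fw}
{\sc Feng, X. and Wang, Z.}
\newblock Kac's program for the Landau equation.
\newblock arXiv:2506.14309.

\bibitem{fg}
{\sc Fournier, N. and Guillin, A.}
\newblock From a Kac-like particle system to the Landau equation for hard potentials and Maxwell molecules.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 50 (2017), 157--199.

\bibitem{fh}
{\sc Fournier, N. and Heydecker, D.}
\newblock Stability, well-posedness and regularity of the homogeneous Landau equation for hard potentials.
\newblock arXiv:2009.12940.

\bibitem{guo}
{\sc Guo, S.}
\newblock From Kac particles to the Landau equation with hard potentials: BBGKY hierarchy method.
\newblock arXiv:2508.10697.

\bibitem{he}
{\sc Heydecker, D.}
\newblock Large deviations of Kac's conservative particle system and energy non-conserving solutions to the Boltzmann equation: a counterexample to the predicted rate function.
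\newblock arXiv:2103.14550.

\bibitem{kmp}
{\sc Heydecker, D.}
\newblock Pathological large deviations of the KMP process in dimension $d\ge2$.
\newblock arXiv:2605.26652.

\bibitem{kac}
{\sc Kac, M.}
\newblock Foundations of kinetic theory.
\newblock {\em Proc. Third Berkeley Symp. Math. Statist. Probab.}, vol. III (1956), 171--197.

\bibitem{kl}
{\sc Kiessling, M. and Lancellotti, C.}
\newblock On the master equation approach to kinetic theory: linear and nonlinear Fokker--Planck equations.
\newblock arXiv:math-ph/0401027.

\bibitem{lw}
{\sc Lu, X. and Wennberg, B.}
\newblock Solutions with increasing energy for the spatially homogeneous Boltzmann equation.
\newblock {\em Nonlinear Anal. Real World Appl.} 3 (2002), 243--258.

\bibitem{mps}
{\sc Miot, E., Pulvirenti, M. and Saffirio, C.}
\newblock On the Kac model for the Landau equation.
\newblock {\em Kinet. Relat. Models} 4 (2011), 333--344.

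\bibitem{mm}
{\sc Mischler, S. and Mouhot, C.}
\newblock Kac's program in kinetic theory.
\newblock {\em Invent. Math.} 193 (2013), 1--147.

\bibitem{sz1}
{\sc Sznitman, A.-S.}
\newblock \'Equations de type de Boltzmann, spatialement homog\`enes.
\newblock {\em Z. Wahrsch. Verw. Gebiete} 66 (1984), 559--592.

\bibitem{sz2}
{\sc Sznitman, A.-S.}
\newblock Topics in propagation of chaos.
\newblock {\em \'Ecole d'\'et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464 (1991), 165--251.

\bibitem{ta}
{\sc Tabary, C.}
\newblock Propagation of chaos for the Landau equation with very soft and Coulomb potentials.
\newblock Preprint, 2025.

\bibitem{td}
Tensorization defect in meanfield regimes.
\newblock Preprint, arXiv:2612.18937.

\bibitem{we}
{\sc Wennberg, B.}
\newblock An example of nonuniqueness for solutions to the homogeneous Boltzmann equation.
\newblock {\em J. Statist. Phys.} 95 (1999), 469--477.

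\end{thebibliography}
\end{document}
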